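\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\makeatletter
\let\c@equation\c@theorem
\makeatother
\numberwithin{equation}{section}

\begin{document}

\title[Stable quotients and fully irreducible monodromies]{Stable quotients, descent of train track maps, and fully irreducible monodromies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dowdall, Kapovich, and Leininger proved that an expanding irreducible train track map, not necessarily injective on the fundamental group, yields an expanding irreducible train track representative for the endomorphism of its stable quotient. We give a short proof in which the representative is obtained as a quotient of the original map. We also give a short proof of their application, in the stronger form due to Mutanguha: if one monodromy of a hyperbolic free-by-cyclic group is fully irreducible, then all of them are.
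\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Train track maps are usually homotopy equivalences, but those arising as first return maps of semi-flows on $2$--complexes need not be \cite{DKL2}. For such a map $f\colon\Theta\to\Theta$, the endomorphism $f_*$ of $\pi_1(\Theta)$ may have a kernel, and one passes to the \emph{stable quotient}
\[ Q=\pi_1(\Theta)\Big/\bigcup_{k\ge1}\ker(f_*^k), \]
on which $f_*$ induces an injective endomorphism $\phi$. The main theorem of Dowdall, Kapovich, and Leininger in \cite{DKL} says that the train track structure survives this passage.

\begin{theorem}[{\cite[Theorem 1.1]{DKL}}]\label{T:main}
Suppose $f\colon\Theta\to\Theta$ is an expanding irreducible train track map, with $\phi\colon Q\to Q$ as above. Then there are a finite graph $\bar\Theta$ without valence $1$ vertices, an isomorphism $\pi_1(\bar\Theta)\cong Q$, and an expanding irreducible train track map $\bar f\colon\bar\Theta\to\bar\Theta$ inducing $\phi$ up to an inner automorphism. Moreover, there are graph maps $\bar p\colon\bar\Theta\to\Theta$ and $\Phi\colon\Theta\to\bar\Theta$ and an integer $K\ge1$ with
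\begin{equation}\label{E:identities}
\bar f\Phi=\Phi f,\qquad \bar p\bar f=f\bar p,\qquad \bar p\Phi=f^K,\qquad \Phi\bar p=\bar f^K.
\end{equation}
\end{theorem}

We give a simpler proof, which uses only elementary facts about covering spaces and free groups. It also shows that $K$ may be any positive integer at which the kernels $\ker(f_*^k)$ have stabilized, for instance the rank of $\pi_1(\Theta)$.

The application in \cite{DKL} concerns free-by-cyclic groups, and we simplify its proof as well. The \emph{monodromy} of an epimorphism $u\colon G\to\Z$ is the element $\phi_u\in\Out(\ker(u))$ given by conjugating by any $t\in u^{-1}(1)$. An outer automorphism of a finitely generated free group is \emph{fully irreducible} if no nontrivial proper free factor has periodic conjugacy class, and \emph{atoroidal} if no nontrivial element does.

\begin{theorem}[{\cite[Theorem 1.2]{DKL}, \cite{Mut21}}]\label{T:iwip}
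Let $G$ be a group with no $\Z^2$ subgroup, for example a hyperbolic group, and let $u_0,u_1\colon G\to\Z$ be epimorphisms with finitely generated kernels. If $\ker(u_0)$ is free and $\phi_{u_0}$ is fully irreducible, then the same holds for $\ker(u_1)$ and $\phi_{u_1}$, and conversely.
\end{theorem}

In \cite{DKL} the classes $u_0,u_1$ are required to lie over a single component of the Bieri--Neumann--Strebel invariant. Mutanguha \cite{Mut21} removed this hypothesis, answering \cite[Question 1.4]{DKL}.

The original proof of Theorem~\ref{T:main} takes $\bar\Theta$ to be the core of the cover associated to the image of a high power of $f_*$, and takes $\bar f$ to be a \emph{lift} of $f$. This involves comparing covers along a periodic orbit of vertices, covering $\Theta$ by legal loops to see that the lift preserves the core, and passing to a further power to find a compatible $\Phi$. We use the same kind of cover, but construct $\Phi$ first, as a lift of $f^K$, and let $\bar\Theta$ be its image. The key observation (Proposition~\ref{P:descent}) is that $f$ then \emph{descends} through $\Phi$. The identities \eqref{E:identities} follow by cancelling the surjection $\Phi$, and they in turn give every required property of $\bar f$. None of the three steps just listed is needed.

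The factorization $f^K=\bar p\Phi$ is that of Stallings \cite{Sta}, and \eqref{E:identities} is a shift equivalence in the sense of Williams \cite{Wil}. The closest construction we know of is \cite[Lemma 4.4]{Mut20}, where the two Stallings factors of $f^K$ are composed in the opposite order to represent the $K$th power of an injective endomorphism. The one-line deduction of irreducibility from \eqref{E:identities} is taken from \cite{DKL}.

Theorem~\ref{T:iwip} is proved in \cite{DKL} from Theorem~\ref{T:main}, the cross sections of \cite{DKL2}, and flow-equivariant maps between covers of $2$--complexes. We follow instead the outline of Mutanguha's shorter proof \cite[Theorem 4.3]{Mut21}. That proof rests on two substantial results, and we replace each by a direct argument.

The first is that a free-by-cyclic subgroup meets the fiber in a finitely generated group. In \cite{Mut21} and \cite[Lemma 3.5]{Mut24} this is deduced from the presentations that Feighn and Handel construct in proving their coherence theorem \cite{FH}; see \cite[\S2.4]{DGGMU} for a recent use. We observe that it follows from a rank count in the homology of an infinite cyclic cover, a classical device found in Milnor's paper \cite{Mil}.

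The second is that a nontrivial finitely generated subgroup invariant under an atoroidal fully irreducible automorphism has finite index. This goes back to Bestvina, Feighn, and Handel \cite[Proposition 2.4]{BFH}; see also \cite[\S4]{Kap} and \cite[Proposition 5.4]{Mut20}. The argument in \cite{BFH,Kap} uses the stable lamination, completes the core of the subgroup to a finite cover, and proves that a lifted train track map is irreducible. We count lifts of paths in the cover of the subgroup itself.

Two results are quoted in the proof of Theorem~\ref{T:iwip}, and both are also used in \cite{DKL}. One is the existence of train track representatives (Theorem~\ref{T:BH}). The other (Theorem~\ref{T:free}) depends on coherence, but serves only to show that $\ker(u_1)$ is free and plays no part in comparing the monodromies.

\section{Induced train track maps}\label{S:induced}

A \emph{graph map} sends vertices to vertices and edges to nontrivial edge paths. We use the conventions of \cite{DKL}, which allow valence $2$ vertices.

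\begin{defn}
A \emph{train track map} is a surjective graph map $f\colon\Theta\to\Theta$ of a finite connected graph such that the path $f^n(e)$ is immersed for each edge $e$ and each $n\ge1$. It is \emph{expanding} if the length of $f^n(e)$ tends to infinity for each $e$. It is \emph{irreducible} if for any edges $e,e'$ there is $n\ge1$ such that $f^n(e)$ crosses $e'$.
\end{defn}

The following remark is used in the proofs of both theorems.

\begin{lemma}\label{L:path}
Let $g\colon X\to Y$ be a $\pi_1$--surjective map of connected graphs. If $g(x)=g(x')$, then there is a path $\gamma$ from $x$ to $x'$ such that $g\gamma$ is a null-homotopic loop.
\end{lemma}
\begin{proof}
Take any path $\sigma$ from $x$ to $x'$. The loop $g\sigma$ is homotopic rel endpoints to $g\alpha$ for some loop $\alpha$ at $x$. Let $\gamma$ be $\alpha^{-1}$ followed by $\sigma$.
\end{proof}

\subsection{Factoring and descending}

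Let $f\colon\Theta\to\Theta$ be an expanding irreducible train track map. Fix a vertex $v$ and put $F=\pi_1(\Theta,v)$. The endomorphism $f_*$ of $F$ is defined using a path $\tau$ from $v$ to $f(v)$. Whatever $\tau$ is, $\ker(f_*^k)$ consists of the classes of loops $\gamma$ with $f^k\gamma$ null-homotopic.

The ranks of the free groups $f_*^k(F)$ are nonincreasing, so $f_*^k(F)$ and $f_*^{k+1}(F)$ have the same rank for some $k\le\operatorname{rank}(F)$. By the Hopf property, $f_*$ is injective on $f_*^k(F)$, and so the kernels are constant from that $k$ on. Fix any $K\ge1$ at which they have stabilized, so that $Q=F/\ker(f_*^K)$.

Let $J\le\pi_1(\Theta,f^K(v))$ be the image of $F$ under $f^K$, and let $p\colon(\widetilde\Theta,w)\to(\Theta,f^K(v))$ be the corresponding connected cover. Let $\Phi$ be the lift of $f^K$ with $\Phi(v)=w$, and set
\[ \bar\Theta=\Phi(\Theta),\qquad \bar p=p|_{\bar\Theta}. \]
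Then $\bar\Theta$ is a finite connected subgraph of $\widetilde\Theta$, the map $\Phi\colon\Theta\to\bar\Theta$ is a surjective graph map, and $\bar p\Phi=f^K$.

A connected subgraph is $\pi_1$--injective, so $\bar p_*$ embeds $\pi_1(\bar\Theta,w)$ in $J$. Since $\bar p_*\Phi_*$ maps $F$ onto $J$, we conclude that
\begin{equation}\label{E:pi1}
\Phi_*\colon F\to\pi_1(\bar\Theta,w)\ \text{ is surjective, with kernel }\ker(f_*^K).
\end{equation}

\begin{proposition}\label{P:descent}
There is a continuous map $\bar f\colon\bar\Theta\to\bar\Theta$ satisfying \eqref{E:identities}.
\end{proposition}
\begin{proof}
Suppose $\Phi(x)=\Phi(x')$. By \eqref{E:pi1} and Lemma~\ref{L:path}, there is a path $\gamma$ from $x$ to $x'$ with $\Phi\gamma$ a null-homotopic loop. Then
\[ p(\Phi f\gamma)=f^{K+1}\gamma=fp(\Phi\gamma) \]
is a null-homotopic loop in $\Theta$. Its lift $\Phi f\gamma$ is therefore closed; that is, $\Phi f(x)=\Phi f(x')$.

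As a continuous surjection of compact Hausdorff spaces, $\Phi$ is a quotient map. Hence there is a continuous $\bar f$ with $\bar f\Phi=\Phi f$. The two remaining identities follow by cancelling $\Phi$ on the right in
\[ \bar p\bar f\,\Phi=f^{K+1}=f\bar p\,\Phi \qquad\text{and}\qquad \Phi\bar p\,\Phi=\Phi f^K=\bar f^K\Phi. \qedhere \]
\end{proof}

\subsection{The train track structure}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By \eqref{E:pi1}, $\Phi_*$ induces an isomorphism $Q\cong\pi_1(\bar\Theta,w)$. Define $\bar f_*$ using the path $\Phi\tau$ from $w$ to $\bar f(w)$. Then $\bar f_*\Phi_*=\Phi_*f_*$, so this isomorphism identifies $\phi$ with $\bar f_*$. Another choice of path changes $\bar f_*$ by an inner automorphism.

The map $\bar f$ is surjective because $\bar f\Phi=\Phi f$ is. For an edge $e$ of $\bar\Theta$, the identity $\bar p\bar f^n=f^n\bar p$ says that $\bar f^n(e)$ is a lift of $f^n(\bar p(e))$ to the cover $\widetilde\Theta$. It is thus an immersed edge path of the same length, and $\bar f$ is an expanding train track map.

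Given edges $e,e'$ of $\bar\Theta$, choose an edge $e_0$ of $\Theta$ such that $\Phi(e_0)$ crosses $e'$, and $n\ge 1$ such that $f^n(\bar p(e))$ crosses $e_0$. Then $\bar f^{K+n}(e)=\Phi f^n\bar p(e)$ crosses $e'$. So $\bar f$ is irreducible.

Finally, let $e$ be any edge of $\bar\Theta$. For large $n$ the path $\bar f^n(e)$ has at least three edges, and some iterate $\bar f^s$ of its second edge crosses $e$. Then $e$ occurs in the immersed path $\bar f^{n+s}(e)$ in a position that is neither first nor last. Hence neither endpoint of $e$ has valence $1$.
\end{proof}

\begin{example}
Let $\Theta$ be the rose with petals $a,b$, and let $f(a)=f(b)=ab$. We may take $K=1$ and $J=\langle ab\rangle$. Then $\bar\Theta$ is a circle with two edges, $\Phi$ wraps each petal once around it, and $f$ descends to a degree two covering of this circle. It represents multiplication by $2$ on $Q\cong\Z$.
\end{example}

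\section{Free-by-cyclic groups}\label{S:fbc}

We now reduce Theorem~\ref{T:iwip} to a statement about a single automorphism. As in \cite{DKL}, the freeness assertion is supplied by the following known result.

\begin{theorem}[{\cite{GMSW}; see also \cite{FH,Bie}}]\label{T:free}
Let $F$ be a free group of finite rank. If an epimorphism $F\rtimes\Z\to\Z$ has finitely generated kernel, then that kernel is free.
\end{theorem}

What lets us pass from one monodromy to another is the converse, which is elementary.

\begin{lemma}\label{L:milnor}
Let $H=A\rtimes\Z$, where $A$ is free of finite rank $r\ge1$, and let $u\colon H\to\Z$ be a homomorphism whose kernel $B$ is free. Then $u\ne0$, and $B$ is nontrivial and finitely generated.
\end{lemma}
\begin{proof}
The mapping torus of a homotopy equivalence of the $r$--petal rose gives a $K(H,1)$ complex $X$ with one vertex, $r+1$ edges, and $r$ two-cells. The group $H$ is not cyclic, since $A$ is a nontrivial subgroup of infinite index. As $\chi(X)=0$, it follows that $H$ is not free. Hence $B\neq 1$ and $u\ne0$.

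The cover of $X$ corresponding to $B$ is thus a $K(B,1)$ with deck group $\Z$. Its rational cellular chain complex has the form
\[ 0\to\Lambda^r\to\Lambda^{r+1}\to\Lambda\to0,\qquad \Lambda=\Q[t,t^{-1}], \]
so the $\Lambda$--ranks of the modules $H_i(B;\Q)$ have alternating sum zero. Now $H_0(B;\Q)=\Q$ has $\Lambda$--rank zero, and $H_2(B;\Q)=0$ because $B$ is free. Therefore $H_1(B;\Q)$ is a finitely generated torsion module over the principal ideal domain $\Lambda$, and so has finite dimension over $\Q$. This dimension is the rank of the free group $B$.
\end{proof}

The statement about a single automorphism is the following; it is proved in \S\ref{S:full}.

\begin{theorem}[cf.\ \cite{BFH,Kap}]\label{T:invariant}
Let $F$ be free of finite rank at least $2$, and let $\varphi\in\Out(F)$ be atoroidal and fully irreducible. Then every nontrivial finitely generated subgroup $B\le F$ with $\varphi$--periodic conjugacy class has finite index.
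\end{theorem}

\begin{proof}[Proof of Theorem~\ref{T:iwip} from Theorem~\ref{T:invariant}]
Write $F_i=\ker(u_i)$. Note that a subgroup of $F_i$ has $\phi_{u_i}$--periodic conjugacy class exactly when it is normalized by an element of $G\setminus F_i$.

By symmetry it suffices to treat the case that $F_0$ is free and $\phi_{u_0}$ is fully irreducible. If $F_0=1$, then $G\cong\Z$ and $F_1=1$, so assume $F_0\ne1$. A nontrivial element of $F_0$ with periodic conjugacy class would commute with an element of $G\setminus F_0$, and the two would generate $\Z^2$. Thus $\phi_{u_0}$ is atoroidal, and in particular $F_0$ has rank at least $2$. The group $F_1$ is free by Theorem~\ref{T:free}.

Let $A$ be a nontrivial free factor of $F_1$ normalized by some $s\in G\setminus F_1$. We must show that $A=F_1$. The subgroup $H=\langle A,s\rangle=A\rtimes\langle s\rangle$ satisfies $H\cap F_1=A$. The kernel $B=H\cap F_0$ of $u_0|_H$ is free, so by Lemma~\ref{L:milnor} it is nontrivial and finitely generated, and $u_0(H)\ne0$. Since $H$ normalizes $B$, Theorem~\ref{T:invariant} gives $[F_0:B]<\infty$. Therefore
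\[ [F_1:A]\le[G:H]=[\Z:u_0(H)]\,[F_0:B]<\infty. \]
A proper free factor has infinite index, so $A=F_1$.
\end{proof}

\section{Full irreducibility}\label{S:full}

Let $F$, $\varphi$, and $B$ be as in Theorem~\ref{T:invariant}. We use the Bestvina--Handel theorem in the following form.

\begin{theorem}[{\cite[Theorem 1.7]{BH}; see \cite[Lemma 2.4]{Kap}}]\label{T:BH}
Every fully irreducible element of $\Out(F)$ has a positive power represented by a homotopy equivalence $f\colon\Gamma\to\Gamma$ that is an expanding train track map and sends each edge over every edge of $\Gamma$.
\end{theorem}

After replacing $\varphi$ by a power, we may assume that it is represented by such an $f$ and fixes the conjugacy class of $B$.

A \emph{direction} at a vertex is an oriented edge starting there. A pair of directions $d,d'$ at one vertex is a \emph{taken turn} if $d^{-1}d'$ is a subpath of $f^n(e)$ for some oriented edge $e$ and some $n\ge1$. Let $\sim$ be the equivalence relation on directions generated by the taken turns. The next lemma is the standard connectivity of Whitehead graphs (see the proof of \cite[Proposition 4.5]{BH}, or \cite[Proposition 4.1]{Kap}); we include the argument for completeness.

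\begin{lemma}\label{L:whitehead}
Any two directions at the same vertex of $\Gamma$ are equivalent.
\end{lemma}
\begin{proof}
Split each vertex of $\Gamma$ into one vertex for each equivalence class of directions there, obtaining a graph $\Gamma'$ with the same edges. Each $f^n(e)$ remains an immersed path in $\Gamma'$. These paths cross every edge and become arbitrarily long, so $\Gamma'$ is connected and is not a tree. The map sending a direction $d$ to the first edge of $f(d)$ carries taken turns to taken turns. Hence $f$ induces a self-map of $\Gamma'$ compatible with the quotient map $\Gamma'\to\Gamma$.

Identifying two distinct vertices of a connected graph adds a free factor $\Z$ to its fundamental group. So $\pi_1(\Gamma')$ is a nontrivial free factor $A$ of $F$, which is proper if any vertex was split, and $f_*(A)$ lies in a conjugate $A'$ of $A$. As $f_*(A)$ is a free factor of $F$, it is a free factor of $A'$, and comparing ranks gives $f_*(A)=A'$. By full irreducibility, no vertex was split.
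\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:invariant}]
Let $p\colon Y\to\Gamma$ be the connected cover corresponding to $B$. We show that $Y$ is finite. Fix a vertex $y_0$ of $Y$. Since $\varphi$ fixes the conjugacy class of $B$, there is a vertex $y_1$ over $fp(y_0)$ with $p_*\pi_1(Y,y_1)=(fp)_*\pi_1(Y,y_0)$. The lift $h\colon Y\to Y$ with $ph=fp$ and $h(y_0)=y_1$ is then an isomorphism on fundamental groups.

\begin{claim}\label{C:fiber}
The map $h$ is injective on each fiber of $p$.
\end{claim}
\begin{proof}
Suppose $p(y)=p(y')$ and $h(y)=h(y')$. Lemma~\ref{L:path} gives a path $\gamma$ from $y$ to $y'$ with $h\gamma$ a null-homotopic loop. Then $p\gamma$ is a loop whose image $fp\gamma=ph\gamma$ is null-homotopic. As $f$ is a homotopy equivalence, $p\gamma$ is null-homotopic, and its lift $\gamma$ is closed.
\end{proof}

Call an edge path or a loop in $Y$ \emph{legal} if its image under $h^k$ is immersed for every $k\ge0$, where loops are now regarded as maps of the circle. Edges are legal because $f$ is a train track map. A longer path or a loop is legal exactly when each pair of consecutive edges forms a legal path, read cyclically in the case of a loop. Let $\Omega\subset Y$ be the union of all legal loops. The way we find one such loop is taken from \cite[\S6]{DKL}.

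\begin{claim}\label{C:omega}
The subgraph $\Omega$ is finite and nonempty, and $h(\Omega)\subset\Omega$.
\end{claim}
\begin{proof}
The map $h$ sends legal loops to legal loops. All immersed loops lie in the core of $Y$, which is finite because $B$ is finitely generated. It remains to find a legal loop.

Since $B\ne1$, there is an immersed loop $\gamma$ in $Y$, say with $\ell$ edges. Let $\gamma_k$ be the immersed loop obtained by tightening $h^k\gamma$. As $\varphi$ is atoroidal, the loops $p\gamma_k$ represent distinct conjugacy classes, so their lengths are unbounded. On the other hand, $h^k\gamma$ is a concatenation of $\ell$ legal paths, and tightening only shortens or deletes these. The core therefore contains arbitrarily long legal paths. One of them repeats an oriented edge $e$, and so has a subpath $e\sigma e$ with $\sigma$ possibly trivial. Then $e\sigma$ is a legal loop.
\end{proof}

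For a nontrivial edge path $\sigma$ in $\Gamma$, let $m(\sigma)$ be the number of lifts of $\sigma$ that lie in $\Omega$. This number is finite and does not depend on the orientation of $\sigma$. By uniqueness of path lifting, restriction to a nontrivial subpath is injective on lifts, so passing to a subpath cannot decrease $m$. By the two claims, $h$ sends distinct lifts of $\sigma$ in $\Omega$ to distinct lifts of $f(\sigma)$ in $\Omega$, so applying $f$ cannot decrease $m$ either. Thus for each edge $e$,
\begin{equation}\label{E:count}
m(e)\le m(\sigma)\quad\text{whenever $\sigma$ is a nontrivial subpath of some $f^n(e)$.}
\end{equation}
Since $f$ sends each edge over every edge, $m$ takes the same value on all edges.

Now let $d,d'$ be a taken turn at a vertex $v$, with $d^{-1}d'$ a subpath of $f^n(e)$. By \eqref{E:count},
\[ m(e)\le m(d^{-1}d')\le m(d^{-1})=m(e). \]
Equality holds throughout, so every lift of $d^{-1}$ in $\Omega$ extends to a lift of $d^{-1}d'$ in $\Omega$. In other words, at any vertex of $Y$ over $v$, if the lift of $d$ lies in $\Omega$ then so does the lift of $d'$. By Lemma~\ref{L:whitehead}, whenever $\Omega$ contains one edge at a vertex of $Y$, it contains all the edges there. Since $Y$ is connected and $\Omega$ contains an edge, $Y=\Omega$. Hence $Y$ is finite and $B$ has finite index.
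\end{proof}

\end{document}
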